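\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[Almost Ahlfors regular sets with small projections]{Almost Ahlfors regular sets with small projections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
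Orponen and Ren proved that the sharp Kaufman projection theorem cannot be improved for Ahlfors $1$-regular sets whose regularity constant is a power of $\log(1/\delta)$. We give a short proof, based on sharing the binary digits of a uniform random number between two coordinates. It also lowers the power and removes a rationality assumption.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Orponen and Ren \cite{OR}, which provides almost Ahlfors regular planar sets with many small projections.

\begin{definition}[Frostman and Ahlfors regular measures]
Let $\mu$ be a Borel measure on $\R^{d}$, and let $s,C > 0$. We call $\mu$ \emph{$(s,C)$-Frostman} if every ball of radius $r > 0$ has measure at most $Cr^{s}$. We call $\mu$ \emph{Ahlfors $(s,C)$-regular} if $C^{-1}r^{s} \leq \mu(B(z,r)) \leq Cr^{s}$ whenever $z \in \spt \mu$ and $0 < r \leq \diam(\spt \mu)$.
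\end{definition}

Write $\pi_{\theta}(x,y) := x + \theta y$, and let $N_{\delta}(E)$ be the least number of $\delta$-balls covering $E$. Balls are open, $B(1)$ is the unit disc in $\R^{2}$, and logarithms are in base $2$. The starting point is a lower bound due to Orponen and Shmerkin, which we quote only as background.

\begin{thm}[\cite{OS}, as formulated in \cite{OR}]\label{t:OS}
Fix $C > 0$ and $0 < t < \tau \leq 1$, and let $\epsilon,\delta > 0$ be small enough in terms of these. If $K \subset B(1)$ is the support of an Ahlfors $(1,\delta^{-\epsilon})$-regular probability measure, and $\nu$ is a $(\tau,C)$-Frostman probability measure on $[0,1]$, then $N_{\delta}(\pi_{\theta}(K)) \geq \delta^{-(1 + t)/2}$ for some $\theta \in \spt \nu$.
\end{thm}

Ren and Wang \cite{RW} reached the same conclusion for all $(1,\delta^{-\epsilon})$-Frostman probability measures on $B(1)$, thereby giving Kaufman's theorem \cite{Ka} its sharp form. When the regularity constant is independent of $\delta$, Orponen \cite{O} showed that $(1 + t)/2$ can be replaced by any number smaller than $1$. Orponen and Ren then found that no improvement survives once the constant is a large power of $\log(1/\delta)$. We prove their theorem in the following form.

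\begin{thm}\label{main1}
Let $0 < \tau < t \leq 1$ and $\kappa > (1 - \tau)/(t - \tau)$. For every $0 < \delta \leq \delta_{0}(t,\tau,\kappa)$, one can find an Ahlfors $(1,\log(1/\delta)^{\kappa})$-regular probability measure $\mu$ with $K := \spt \mu \subset B(1)$, and a $(\tau,5)$-Frostman probability measure $\nu$ on $[0,1]$, such that
\begin{equation}\label{e:main}
N_{\delta}\Big( \bigcup_{\theta \in \spt \nu} \pi_{\theta}(K) \Big) \leq \delta^{-(1 + t)/2}.
\end{equation}
\end{thm}

Taking $t,\tau$ rational and $\kappa = 74/(t - \tau)$ gives \cite[Theorem 1.5]{OR}; note that $\kappa = 1/(t - \tau)$ is also allowed. Since the range of $\kappa$ is open, the base of the logarithm is immaterial.

The second theorem of Orponen and Ren moves the logarithm from $\mu$ to $\nu$. It comes out of the same proof: the choice $\kappa = 3(1 - \tau)/(t - \tau)$ below gives \cite[Theorem 1.9]{OR}.

\begin{thm}\label{main2}
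For $\tau,t,\kappa,\delta$ as in Theorem \ref{main1}, the estimate \eqref{e:main} also holds for some Ahlfors $(1,3)$-regular probability measure $\mu$ with $K := \spt \mu \subset B(1)$, and some $(\tau,5\log(1/\delta)^{\kappa\tau})$-Frostman probability measure $\nu$ on $[0,1]$.
\end{thm}

\begin{remark}
The example itself is due to Orponen and Ren. We take $K = A \times B$ and $\spt \nu = \Theta$, where $A,B,\Theta$ are, up to a dilation of $B$, their self-similar sets with a dyadic contraction ratio. It is also their idea to make this ratio a negative power of $\log(1/\delta)$, and to pass between the two theorems by a vertical dilation. What is new is the proof that the example works, which differs from theirs in three ways.
\begin{enumerate}
\item \emph{Regularity.} In \cite[Section 2]{OR}, the factors $A$ and $B$ are treated separately, by way of uniform sets, a comparison of covering numbers in two grids, and the construction of a regular measure near a discretely regular set. The second theorem needs a further geometric case analysis \cite[Section 4]{OR}. We never need the regularity of the factors. Instead, we use that one projection of $\mu$ is Lebesgue measure, and this handles both theorems at once (Lemma \ref{l:regular}).
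\item \emph{The covering estimate.} In \cite[Section 3]{OR}, the expansions of $\theta \in \Theta$ and $y \in B$ are multiplied out, and the coefficients and tail of the double series are estimated. We use that $2^{-i}B \subset A$ for every digit position $i$ of $\Theta$. This eliminates $B$ and $\Theta$ from the problem, and leaves only a sumset $A + \dots + A$.
\item \emph{Parameters.} In \cite{OR}, five powers of $\log(1/\delta)$ are required to be integers, so $t,\tau$ are taken rational, and general $\delta$ is reached through an auxiliary scale. Here $\mu$ is $1$-regular however the digits are shared, so the parameters can simply be rounded.
\end{enumerate}
\end{remark}

\begin{remark}
The tools are classical. For sets defined by digit restrictions, see \cite[Section 1.3]{BP}. Splitting the digits of a number between two summands is the standard way to build small sets with a large product, see \cite[Chapter 7]{Fa}. That long blocks of zero digits keep iterated sumsets small was exploited by Schmeling and Shmerkin \cite{SS}. No result from these sources, or from \cite{OR}, is used below.
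\end{remark}

\subsection*{Structure of the paper} Section \ref{s:prelim} gives two lemmas on random binary expansions. In Section \ref{s:main} we choose the digit positions, bound the projections in Proposition \ref{mainProp}, and obtain Theorem \ref{main1}. Theorem \ref{main2} is deduced in Section \ref{s:second}.

\section{Preliminaries}\label{s:prelim}

Let $\N = \{1,2,\ldots\}$, and let $\Prob$ be the fair coin-tossing measure on $\{0,1\}^{\N}$. For $S \subset \N$, write $S^{c} := \N \setminus S$, and
\begin{displaymath}
X_{S}(\omega) := \sum_{k \in S} \omega_{k}2^{-k}, \qquad E_{S} := \{X_{S}(\omega) : \omega \in \{0,1\}^{\N}\} \subset [0,1].
\end{displaymath}
The compact set $E_{S}$ is the support of the law of $X_{S}$. Both lemmas rest on the same fact: $X_{S}$ and $X_{S^{c}}$ are independent, and their sum $X_{\N}$ is uniformly distributed on $[0,1]$.

\begin{lemma}\label{l:regular}
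Let $\emptyset \neq S \subsetneq \N$ and $\lambda \geq 1$. The law $\mu$ of $F := (X_{S},\lambda^{-1}X_{S^{c}})$ is Ahlfors $(1,3\lambda)$-regular, and $\spt \mu = E_{S} \times \lambda^{-1}E_{S^{c}} \subset B(1)$.
\end{lemma}

\begin{proof}
The formula for $\spt \mu$ follows from independence. Its points $(x,y)$ satisfy $x,y \in [0,1)$ and $x + y \leq 1$, so they lie in $B(1)$.

Since $\pi_{\lambda} \circ F = X_{\N}$ is uniformly distributed, $\mu(B(z,r))$ is at most the length of the interval $\pi_{\lambda}(B(z,r))$, which is $2r\sqrt{1 + \lambda^{2}} \leq 3\lambda r$.

If $\omega$ and $\omega'$ share their first $k \geq 0$ digits, then $|F(\omega) - F(\omega')| \leq 2^{-k}$. In particular $\diam(\spt \mu) \leq 1$. Given $z = F(\omega)$ and $0 < r \leq 1$, choose $k \in \N$ with $r/2 \leq 2^{-k} < r$. All sequences sharing their first $k$ digits with $\omega$ are mapped into $B(z,r)$, so $\mu(B(z,r)) \geq 2^{-k} \geq r/2$.
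\end{proof}

\begin{lemma}\label{l:frostman}
Let $\tau \in (0,1]$, and let $T \subset \N$ satisfy $|T \cap [1,k]| \geq \tau k$ for all $k \in \N$. Then the law $\nu$ of $X_{T}$ is $(\tau,5)$-Frostman.
\end{lemma}

\begin{proof}
It suffices to consider $I = B(x,r)$ with $r \leq 1$. Again choose $k \in \N$ with $r/2 \leq 2^{-k} < r$. With probability at least $2^{-(1 - \tau)k}$, all digits indexed by $T^{c} \cap [1,k]$ vanish, and then $X_{T^{c}} \leq 2^{-k}$. By independence,
\begin{displaymath}
\nu(I) \cdot 2^{-(1 - \tau)k} \leq \Prob\big(X_{\N} \in I + [0,2^{-k}]\big) \leq 2r + 2^{-k} \leq 5 \cdot 2^{-k}.
\end{displaymath}
Hence $\nu(I) \leq 5 \cdot 2^{-\tau k} \leq 5r^{\tau}$.
\end{proof}

\section{The main construction}\label{s:main}

Let $a > b \geq 1$ be integers, and cut $\N$ into consecutive blocks of length $m := a + b$. Let $S$ consist of the first $a$ positions of each block, and $T$ of the first $a - b$ positions:
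\begin{displaymath}
S := \{1,\ldots,a\} + \{0,m,2m,\ldots\}, \qquad T := \{1,\ldots,a - b\} + \{0,m,2m,\ldots\}.
\end{displaymath}
Define
\begin{displaymath}
A := E_{S}, \qquad B := 2^{-b}E_{S^{c}}, \qquad \Theta := E_{T}.
\end{displaymath}
The union of the projections $\pi_{\theta}(A \times B)$ over $\theta \in \Theta$ is $A + \Theta B$.

\begin{proposition}\label{mainProp}
Let $\delta \in (0,1)$ and $L := \log(1/\delta)$. Then
\begin{displaymath}
N_{\delta}(A + \Theta B) \leq (L + 2)\big(2^{a}(L + 2)\big)^{L/m + 1}.
\end{displaymath}
\end{proposition}

Given this estimate, it only remains to choose $a$ and $b$.

\begin{proof}[Proof of Theorem \ref{main1}]
With $L = \log(1/\delta)$, set
\begin{displaymath}
b := \lfloor \kappa \log L \rfloor - 2, \qquad m := \left\lceil \frac{2b}{1 - \tau} \right\rceil, \qquad a := m - b.
\end{displaymath}
For small $\delta$ we have $a > b \geq 1$. Let $\mu$ be the measure from Lemma \ref{l:regular} with $\lambda = 2^{b}$. Its support is $A \times B \subset B(1)$, and it is Ahlfors $1$-regular with constant $3 \cdot 2^{b} \leq L^{\kappa}$.

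Let $\nu$ be the law of $X_{T}$, so $\spt \nu = \Theta$. The set $T$ occupies an initial segment of each block, of relative length $1 - 2b/m \geq \tau$. Therefore $|T \cap [1,k]| \geq \tau k$ for all $k$, and $\nu$ is $(\tau,5)$-Frostman by Lemma \ref{l:frostman}.

Finally, $a/m \to (1 + \tau)/2$ and $m/\log L \to 2\kappa/(1 - \tau)$ as $\delta \to 0$. By Proposition \ref{mainProp},
\begin{displaymath}
\frac{\log N_{\delta}(A + \Theta B)}{L} \leq \frac{a + \log(L + 2)}{m} + \frac{a + 2\log(L + 2)}{L} \longrightarrow \frac{1 + \tau}{2} + \frac{1 - \tau}{2\kappa}.
\end{displaymath}
The limit is smaller than $(1 + t)/2$, because $\kappa > (1 - \tau)/(t - \tau)$. So \eqref{e:main} holds for all sufficiently small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainProp}]
Modulo $m$, the set $S^{c} + b$ lies in $\{1,\ldots,b\}$, and $T$ lies in $\{1,\ldots,a - b\}$. Hence $S^{c} + b + i \subset S$ for every $i \in T$. Multiplication by $2^{-b - i}$ shifts binary digits by $b + i$ places, so
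\begin{equation}\label{e:shift}
2^{-i}B = E_{S^{c} + b + i} \subset A, \qquad i \in T.
\end{equation}
Put $h := \lceil L \rceil + 1$, so that $2 \leq h \leq L + 2$ and $\sum_{i \geq h} 2^{-i} \leq \delta$. For $x \in A$, $y \in B$ and $\theta = X_{T}(\omega) \in \Theta$, we have
\begin{displaymath}
x + \theta y \in x + \sum_{i \in T, \, i < h} \omega_{i}2^{-i}y + [0,\delta].
\end{displaymath}
By \eqref{e:shift}, every point of $A + \Theta B$ is therefore a sum of at most $h$ elements of $A$, plus an error in $[0,\delta]$.

To count these sums, put $n := \lceil L/m \rceil$, so that $2^{-nm} \leq \delta$. Grouping digits by blocks, we can write each element of $A$ as $\sum_{j = 0}^{n - 1} d_{j}2^{-jm - a}$ with integers $0 \leq d_{j} < 2^{a}$, plus an error in $[0,\delta]$. Consequently,
\begin{displaymath}
A + \Theta B \subset \Big\{ \sum_{j = 0}^{n - 1} D_{j}2^{-jm - a} : D_{j} \in \Z, \, 0 \leq D_{j} < 2^{a}h \Big\} + [0,(h + 1)\delta].
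\end{displaymath}
The right hand side is a union of at most $(2^{a}h)^{n}$ intervals of length $(h + 1)\delta < 2h\delta$, and each of them is covered by $h$ balls of radius $\delta$. Thus $N_{\delta}(A + \Theta B) \leq h(2^{a}h)^{n}$. The proposition follows, since $h \leq L + 2$ and $n \leq L/m + 1$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s:second}

Keep the sets and parameters from the proof of Theorem \ref{main1}, but let $\mu$ be the measure from Lemma \ref{l:regular} with $\lambda = 1$. It is Ahlfors $(1,3)$-regular, with support $K = A \times 2^{b}B \subset B(1)$. Let $\nu$ be the law of $2^{-b}X_{T}$, so $\spt \nu = 2^{-b}\Theta \subset [0,1]$. By Lemma \ref{l:frostman},
\begin{displaymath}
\nu(B(x,r)) = \Prob\big(X_{T} \in B(2^{b}x,2^{b}r)\big) \leq 5(2^{b}r)^{\tau} \leq 5L^{\kappa\tau}r^{\tau}, \qquad x \in \R, \, r > 0.
\end{displaymath}
The union in \eqref{e:main} is $A + (2^{-b}\Theta)(2^{b}B) = A + \Theta B$. This is the same set as before, so \eqref{e:main} holds. \qed

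\end{document}
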